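# SPARSE REGRESSION WITH POLYNOMIAL-TAILED NOISE: MINIMAX RATES FROM DEGENERATE TO WELL-SPREAD DESIGNS

Claude

*Autonomous unpublished manuscript*

*Abstract:* When the noise has polynomial tails, a sparse regression vector can be estimated at the Gaussian rate if the design is well spread, but only at a much slower rate if the design is the identity. Comminges, Collier, Ndaoud and Tsybakov (2021) left the rates between these extremes as an open problem. We find the minimax rate over well-conditioned fixed designs of each given spread, up to constant factors in the risk and in the spread. In particular, we identify the order of the smallest spread that guarantees the Gaussian rate. The optimal procedure thresholds trimmed scores and uses neither the noise level nor the tail index. We also find the exact rate for replicated designs. For intermediate designs, we show that the Lasso can lose a polynomial factor and that adaptation to sparsity can be impossible.

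## 1. Introduction

Many regression problems involve a large number of predictors, only a few of which matter. In areas such as finance and genomics, the errors also have heavy tails. A few large errors can then look like a few large coefficients. Whether the two can be told apart depends on the design.

Suppose that $s$ of $d$ coefficients are nonzero and that the columns of the design have about unit length. For normal errors, the minimax squared error has order $s\log(ed/s)$. Gautier and Tsybakov (2013) and Belloni, Chernozhukov and Wang (2014) nearly recovered this rate for polynomial tails when the design is well spread. For later work on random designs, see Minsker, Ndaoud and Wang (2022) and Liu and Novikov (2024). In contrast, Comminges et al. (2021) proved that the rate for the identity design is $s(d/s)^{2/\gamma}$, where $\gamma>2$ is the tail index. In their Section 2, they pointed to the spectrum of designs between these two cases and posed the study of its rates as an open problem.

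The closest results for fixed designs concern the well-spread end. Let there be $n$ observations, and say that a design has spread $k$ if its entries are at most $k^{-1/2}$ in absolute value. In this normalization, Theorem 3 of Sun, Zhou and Fan (2020) gives a high-probability bound of order $(n/k)s\log d$ when $n$ is at least of order $s^2\log d$. This bound has the Gaussian order only if $k$ is proportional to $n$. For symmetric noise, d'Orsi et al. (2021) obtained the order $s\log d$, provided that no nearly sparse combination of columns concentrates on about $s\log d$ rows. Deducing this condition directly from the spread takes $k$ of order $s^2\log d$.

We treat the whole range of $k$ and allow asymmetric noise. Take $n\ge d$ for the moment. When $k$ is below the order of $s$, the worst-case minimax rate is
$$s\log(ed/s)+(s/k)^{1-2/\gamma}d^{2/\gamma}.$$
The second term collapses quickly once $k$ passes $s$. A spread of order $s\log(ed/s)$ always gives the Gaussian rate, and we determine when less is enough.

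Our analysis parallels an idea of Tang, Li and Ghosh (2015) in multiple testing. For polynomial tails, their oracle threshold makes the type I and type II risk components comparable, and they analyze a random threshold by comparing it with this fixed one. We make an analogous comparison for trimmed regression scores. The matching lower bounds involve a similar balance: we choose the signal size at which the noise imitates about as many signals as are really present.

Section 2 sets up the problem. Section 3 gives upper and lower bounds for individual designs, and Section 4 derives the minimax rates from them. Section 5 contains two non-optimality results, and Section 6 discusses the scope of the work. All proofs are in Section 7.

## 2. Minimax Risk and Design Classes

We observe
$$Y=X\theta+\sigma\xi,$$
where $X$ is a known $n\times d$ matrix and $\sigma>0$ is unknown. The vector $\theta$ lies in the set $\Theta_s$ of vectors with at most $s$ nonzero coordinates. The errors $\xi_1,\dots,\xi_n$ are independent with a common unknown law $P$ from the following class of Comminges et al. (2021).

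**Definition 1.** Fix $\gamma>2$ and $\tau>0$. A law $P$ belongs to $\mathcal P$ if it has mean zero and variance one, and $P(|\xi_1|>u)\le(\tau/u)^\gamma$ for all $u\ge2$.

With $\tau_1=\max(\tau,2)$, we have $P(|\xi_1|>u)\le(\tau_1/u)^\gamma$ for all $u>0$.

**Definition 2.** Fix $\kappa>1$. A design $X$ belongs to $\mathcal X(k)$ if $\max_{i,j}|X_{ij}|\le k^{-1/2}$ and
$$\kappa^{-1}\|h\|^2\le\|Xh\|^2\le\kappa\|h\|^2\qquad\text{for all }h\in\Theta_{2s}.\tag{2.1}$$

Here $\|\cdot\|$ is the Euclidean norm, and (2.1) is the usual sparse eigenvalue condition. The entry bound forces each column to involve at least $k/\kappa$ observations. The identity has $k=1$, while a matrix of signs divided by $\sqrt n$ has $k=n$. The minimax risks for a design and for a class are
$$R(X)=\inf_{\hat\theta}\ \sup_{\theta\in\Theta_s,\ P\in\mathcal P,\ \sigma>0}\sigma^{-2}E\|\hat\theta-\theta\|^2,\qquad R^*(k)=\sup_{X\in\mathcal X(k)}R(X).$$

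Write $L=\log(ed/s)$ and $N=\min(n,d)$. We work in the framework
$$N\ge C_0s,\qquad L\le A\log(eN/s),\qquad 1\le k\le n/2,\tag{2.2}$$
where $A\ge1$ is any fixed number and $C_0\ge16$ is a large constant depending on $\kappa$ and $A$. The middle condition is automatic if $n\ge d$. It also holds, for a suitable $A$, if $d$ is polynomial in $n$ and $s\le n^{1-\epsilon}$. Positive constants $c,C$ depend only on $(\gamma,\tau,\kappa,A)$ and may change from line to line. The symbol $\asymp$ denotes equality up to such constants.

**Proposition 1.** *Every $X\in\mathcal X(k)$ satisfies $R(X)\ge csL$.*

We call $sL$ the Gaussian rate. Table 1 lists some designs and their rates. The first row is due to Comminges et al. (2021), and the others are established in Section 4.

*Table 1. Minimax rates for some designs.*

| Design | Order of $R(X)$ |
|---|---|
| Identity | $s(d/s)^{2/\gamma}$ |
| Each coordinate observed $k$ times | $sk\{(ed/s)^{2/(\gamma k)}-1\}$ |
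| Square, with $k\times k$ Hadamard blocks, $k\le s$ | $sL+(s/k)^{1-2/\gamma}d^{2/\gamma}$ |
| Any member of $\mathcal X(k)$ with $k\ge CsL$ | $sL$ |

## 3. Fixed and Random Thresholds for Trimmed Scores

For $z\in\mathbb R^n$ and an integer $0\le q<n/2$, let $T_q(z)$ be the sum of the coordinates of $z$ after the $q$ smallest and the $q$ largest are deleted. Let $z^B$ be $z$ with its coordinates clipped to $[-B,B]$, and let $M_z(u)=\#\{i:|z_i|>u\}$. For $v\in\mathbb R^d$, let $[v]_r$ keep the $r$ coordinates of largest absolute value and set the others to zero. Write $\|v\|_{(r)}=\|[v]_r\|$. This is a norm, and $\|v\|_{(lr)}^2\le l\|v\|_{(r)}^2$ for integers $l\ge1$.

**Proposition 2.** *For all $z,w\in\mathbb R^n$, $v\in\mathbb R^d$ and $B>0$,*

1. $|T_q(z+w)-T_q(z)-\sum_iw_i|\le2q\|w\|_\infty$;
2. $|T_q(z)-\sum_iz_i^B|\le2qB+\int_B^\infty\{M_z(u)-q\}_+\,du$;
3. $\|v\|_{(s)}^2=\min_{\omega\ge0}\{s\omega^2+\sum_j(v_j^2-\omega^2)_+\}$.

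The amount of trimming is determined by the design. Set
$$D=12\kappa\lceil17\kappa^4\rceil,\qquad q=\lfloor\min\{k/(Ds),\,L\}\rfloor,\tag{3.1}$$
and define the trimmed scores and their noise parts by
$$\Psi_j(b)=T_q\big((X_{ij}(Y-Xb)_i)_{i\le n}\big),\qquad W_j=T_q\big((X_{ij}\xi_i)_{i\le n}\big).$$
Our estimator is a measurable choice of
$$\hat\theta\in\arg\min_{b\in\Theta_s}\|\Psi(b)\|_{(2s)}.\tag{3.2}$$
It uses $s$, $k$ and $\kappa$, but not $\sigma$, $\gamma$ or $\tau$.

**Theorem 1.** *For $X\in\mathcal X(k)$ and $\theta\in\Theta_s$, the estimator (3.2) satisfies*
$$\sigma^{-2}E\|\hat\theta-\theta\|^2\le32\kappa^2E\|W\|_{(s)}^2\le32\kappa^2\inf_{\omega\ge0}\Big\{s\omega^2+\sum_{j=1}^dE(W_j^2-\omega^2)_+\Big\}.\tag{3.3}$$

The middle expression involves a random threshold, namely the $s$th largest $|W_j|$. The last expression replaces it by a fixed threshold. The term $s\omega^2$ plays the part of the type II risk component in Tang, Li and Ghosh (2015), and the sum plays the part of the type I component. The two are balanced when about $s$ of the noise scores exceed $\omega$. Trimming lowers this threshold, because $q+1$ outliers are then needed to make a score very large.

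The minimization in (3.2) can be avoided if (2.1) holds for a larger multiple of $s$.

**Proposition 3.** *Let $s'=\lceil17\kappa^4\rceil s$, and suppose that $X\in\mathcal X(k)$ satisfies (2.1) on $\Theta_{3s'}$. Put $b^0=0$ and $b^{t+1}=[b^t+\Psi(b^t)/\kappa]_{s'}$. Then*
$$\|b^t-\theta\|\le\{1-(4\kappa^2)^{-1}\}^t\|\theta\|+5\kappa\sigma\|W\|_{(3s')}.$$

Thus $C\log(2+\|\theta\|/\sigma)$ steps, each costing $O(nd\log(nd))$ operations, give (3.3) with a different constant.

Trimmed inner products were used by Chen, Caramanis and Mannor (2013). Liu, Li and Caramanis (2019) combined trimmed gradients with the iterative hard thresholding of Blumensath and Davies (2009), for corrupted random designs. Retaining more than $s$ coordinates follows Jain, Tewari and Kar (2014). Our contribution here is the calibration (3.1) and the proof that it is optimal for fixed designs.

For the lower bound, we count the ways in which outliers can imitate a sparse signal.

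**Theorem 2.** *Suppose there are orthonormal vectors $h_1,\dots,h_G\in\Theta_w$ and disjoint sets $I_1,\dots,I_G$ of $m$ rows each such that $Xh_b=m^{-1/2}\mathbf 1_{I_b}$. If $\ell$ is a positive integer with $\ell w\le s$ and $g=\lfloor G/\ell\rfloor\ge2^m$, then*
$$R(X)\ge c\,\ell m\,g^{2/(\gamma m)}.$$

Outliers of size $t$ fill about $Gt^{-\gamma m}$ of the sets $I_b$. The theorem takes $t$ so that this number matches the number $\ell$ of true signals. Comminges et al. (2021) used the confusion of signals with outliers for the identity design.

## 4. Minimax Rates for Several Classes of Designs

### 4.1 Designs of a given spread

Define the decreasing functions
$$\varphi(k)=\begin{cases}(s/k)^{1-2/\gamma}N^{2/\gamma},&0<k\le s,\\[3pt](k/s)\{N^{2s/(\gamma k)}-1\},&k>s,\end{cases}\qquad\psi(k)=sL+\varphi(k).$$

**Theorem 3.** *Under (2.2), there is a constant $C_1\geq 1$, depending only on $(\gamma,\kappa,A)$, such that*
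$$c\,\psi(4k)\le R^*(k)\le C\,\psi(k/C_1).\tag{4.1}$$
*The estimator (3.2) attains the upper bound for every $X\in\mathcal X(k)$. If $k\ge DsL$, then $R(X)\asymp sL$ for every $X\in\mathcal X(k)$, even without the middle condition in (2.2).*

The designs used for the lower bound also satisfy the condition of Proposition 3. For $k\le s/4$, the theorem gives
$$R^*(k)\asymp sL+(s/k)^{1-2/\gamma}N^{2/\gamma}.$$
In this range, $k$ coefficients can imitate one outlier, and the second term is the order of the sum of the $s/k$ largest squared errors among $N$. When $k>s$, even all $s$ coefficients together can only imitate a coincidence of about $k/s$ outliers. This divides the exponent of $N$ by $k/s$.

**Proposition 4.** *Let*
$$k^*=\min\Big\{\frac{s\log N}{\log(es)},\ \Big(\frac Ns\Big)^{2/(\gamma-2)}L^{-\gamma/(\gamma-2)}\Big\}.$$
*Under (2.2), $R^*(k)\asymp sL$ if $k\ge C_1k^*$, whereas $R^*(k)/(sL)\to\infty$ along any sequence with $k/k^*\to0$.*

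So $k^*$ is the critical spread for the Gaussian rate. The transition can be abrupt. Take $n=d$, $s\asymp d^\alpha$ and $k\asymp d^\beta$, with $0<\alpha<2/\gamma$. As $\beta$ increases to $\alpha$, the exponent of $d$ in $R^*(k)$ decreases linearly to $2/\gamma$. It drops to $\alpha$ as soon as $\beta>\alpha$.

### 4.2 Orthogonal and replicated designs

The general bounds also give rates for individual designs. Let $X\in\mathcal X(k)$ be a $d\times d$ orthogonal matrix with at most $w$ nonzero entries in each row, where $w\le\min(Ck,s)$. Block Hadamard and block cosine transforms are examples. The rows of $X$ can serve as the vectors $h_b$ in Theorem 2, with $m=1$, $G=d$ and $\ell=\lfloor s/w\rfloor$. Together with Proposition 1 and Theorem 3, this gives $R(X)\asymp\psi(k)$ for each such matrix.

Another natural path away from the identity is to observe every coordinate $k$ times.

**Theorem 4.** *Let $d\ge16s$, let $k\ge1$ be an integer, and let $X=k^{-1/2}I_d\otimes\mathbf 1_k$. Then*
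$$R(X)\asymp sk\{(ed/s)^{2/(\gamma k)}-1\}.$$

The constants do not depend on $k$. Replication multiplies the tail index by exactly $k$, and the Gaussian rate holds if and only if $k/L$ is bounded away from zero. For $k\le8L$, the optimal procedure screens the groups with a $t$ statistic and keeps the $s$ largest surviving means.

## 5. Non-optimality Results

The Lasso, SLOPE, the Dantzig selector and best subset selection depend on $Y$ only through $X^\top Y$, provided that their tuning parameters do. This reduction can be costly.

**Proposition 5.** *Assume (2.2) and $s\le k\le n/4$. There is an $X\in\mathcal X(k)$ for which every estimator that is a function of $X^\top Y$ has maximal risk at least $c(s/k)N^{2/\gamma}$, even if $\sigma=1$ is known.*

At $k=DsL$, these estimators have risk at least $cN^{2/\gamma}/L$, while (3.2) has risk of order $sL$. The loss is polynomial in $N$ whenever $s\le N^\alpha$ with $\alpha<2/\gamma$.

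For the identity design, Comminges et al. (2021) attained the minimax rate without knowing $s$. This does not extend across the spectrum.

**Proposition 6.** *Assume (2.2) and $2k\le s$, and let $\sigma=1$. There is an $X\in\mathcal X(k)$ with the following property. If an estimator $\tilde\theta$ has risk at most $r$ for all $\theta\in\Theta_s$ and $P\in\mathcal P$, where $r\ge1$, then*
$$\sup_{P\in\mathcal P}E_{\theta=0}\|\tilde\theta\|^2\ge cNr^{1-\gamma/2}.$$

For example, let $s=2k$ and $D\log(ed)\le k\le N^{2/\gamma}/\log(ed)$. By Theorem 3, an estimator that is rate optimal on $\Theta_s$ has risk at most $CN^{2/\gamma}$. Its risk at zero is therefore at least $cN^{2/\gamma}$ for some $P$. Yet the minimax risk on $\Theta_1$ for the same design has order $\log(ed)$. Hence the use of $s$ in (3.2) cannot be avoided.

## 6. Discussion

We have answered the question of Comminges et al. (2021) for the classes $\mathcal X(k)$, which run from the identity to fully spread designs, and for the individual designs of Section 4.2.

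Two limits of the results should be noted. First, (4.1) gives the exact order of $R^*(k)$ for $k\le s/4$ and for $k\ge C_1k^*$. The remaining interval, which may be empty, has endpoints whose ratio is at most $C\log N/\log(es)$. Within it, a constant factor in $k$ can change the exponent of $N$, and we have not identified that factor. Second, Table 1 shows that designs of equal spread can have different rates. We do not give a formula for $R(X)$ that covers every individual matrix.

## 7. Supplementary Material: Proofs

### 7.1 Deterministic bounds

**Proof of Proposition 2.** The sum of the $q$ largest coordinates is a maximum of sums over sets of size $q$. It therefore changes by at most $q\|w\|_\infty$ when $w$ is added. The same holds for the $q$ smallest coordinates, which proves part 1.

Clipping preserves order, so $T_q(z)-T_q(z^B)$ is the sum of $z_i-z_i^B$ over the retained coordinates. At most $\{M_z(u)-q\}_+$ retained coordinates exceed $u$, and at most that many are below $-u$. Thus the sum of the positive terms and the absolute sum of the negative terms are each bounded by the integral in part 2. Part 1 gives $|T_q(z^B)-\sum_i z_i^B|\le2qB$, and part 2 follows.

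For part 3, sum $v_j^2\le\omega^2+(v_j^2-\omega^2)_+$ over the $s$ largest coordinates. Equality in the resulting bound holds when $\omega$ is the $s$th largest $|v_j|$. ∎

**Proof of Theorem 1.** Put $h=b-\theta$. Since $|X_{ij}(Xh)_i|\le\|h\|_1/k$, part 1 of Proposition 2 gives
$$\Psi(b)=\sigma W-X^\top Xh+\Delta,\qquad\|\Delta\|_\infty\le2q\|h\|_1/k.\tag{7.1}$$
Let $b\in\Theta_s$ and let $J$ be the support of $h$. By (2.1), $\|(X^\top Xh)_J\|\ge\|h\|/\kappa$. By (3.1), $\|\Delta_J\|\le4qs\|h\|/k\le\|h\|/(2\kappa)$. Hence
$$\|b-\theta\|\le2\kappa\{\|\Psi(b)\|_{(2s)}+\sigma\|W\|_{(2s)}\}.$$
In particular, the continuous criterion in (3.2) tends to infinity with $\|b\|$, so its minimum is attained. As $\Psi(\theta)=\sigma W$, we get $\|\hat\theta-\theta\|\le4\kappa\sigma\|W\|_{(2s)}$. Now use $\|W\|_{(2s)}^2\le2\|W\|_{(s)}^2$ and part 3 of Proposition 2. ∎

**Proof of Proposition 3.** Put $\delta=\kappa^{-2}$, $h=b^t-\theta$, $v=b^t+\Psi(b^t)/\kappa$ and $f=v-\theta$. Let $S$ be the support of $\theta$ and let $S'$ be the $s'$ indices retained from $v$. The set $J=S\cup S'\cup\operatorname{supp}(b^t)$ has at most $3s'$ elements.

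We have $b^{t+1}-\theta=f_{S\cup S'}-v_{S\setminus S'}$. On $S'\setminus S$, which has at least $s'-s$ elements, $v$ equals $f$. These coordinates of $v$ dominate those in $S\setminus S'$ in absolute value. Therefore
$$\|b^{t+1}-\theta\|\le\big\{1+\sqrt{s/(s'-s)}\big\}\|f_J\|\le(1+\delta/4)\|f_J\|.$$
By (7.1), $f=(I-X^\top X/\kappa)h+(\sigma W+\Delta)/\kappa$. Restricted to $J$, the first term has norm at most $(1-\delta)\|h\|$. Also $\|\Delta_J\|/\kappa\le6qs'\|h\|/(\kappa k)\le\delta\|h\|/2$. Thus
$$\|b^{t+1}-\theta\|\le(1-\delta/4)\|h\|+5\sigma\|W\|_{(3s')}/(4\kappa).$$
Iterating this inequality completes the proof. ∎

### 7.2 The upper bound in Theorem 3

**Lemma 1.** *Let $B,y>0$. Suppose that each of $S_1,\dots,S_d$ has the form $\sum_i(V_i-EV_i)$, where the $V_i$ are independent, $|V_i|\le B$, $\sum_iEV_i^2\le\kappa$, and*
$$\sum_iP(|V_i|>u)\le2Le^{-y}(B/u)^\gamma\qquad\text{for all }u>0.$$
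*Then $E\|S\|_{(s)}^2\le Cs(L+B^2L^2/y^2)$, whatever the dependence among the $S_j$.*

**Proof.** Define $\eta$ by $\eta^{-1}=L^{-1/2}+(\gamma+1)B/y$. Since $e^x\le1+x+x^2$ for $x\le1$,
$$e^{\pm\eta V_i}\le1\pm\eta V_i+\eta^2V_i^2+e^{\eta B}\mathbf 1\{|V_i|>1/\eta\}.$$
Using $\eta^2\le L$ and $e^{\eta B}(\eta B)^\gamma\le e^{(\gamma+1)\eta B}\le e^y$, we obtain $\log Ee^{\pm\eta S_j}\le(\kappa+2)L$.

Take the fixed threshold $\omega=(\kappa+3)L/\eta$. Then $P(|S_j|>u)\le2e^{-L}e^{-\eta(u-\omega)}$. Since $\eta\omega\ge4$,
$$E(S_j^2-\omega^2)_+\le4e^{-L}(\omega/\eta+\eta^{-2})\le\omega^2s/d.$$
Part 3 of Proposition 2 now gives $E\|S\|_{(s)}^2\le2s\omega^2$. ∎

The next proof compares trimming with clipping at a fixed level, a device also used by Lugosi and Mendelson (2021).

**Lemma 2.** *Let $q$ be an integer with $0\le q\le L$, and put $\nu=q+1$. Suppose that each $W_j$ has the law of $T_q((x_i\xi_i)_i)$ for some weights with $\sum_i x_i^2\le\kappa$ and $\max_i|x_i|\le k^{-1/2}$. Then*
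$$E\|W\|_{(s)}^2\le CsL+Cs\,\nu^{2-2/\gamma}k^{2/\gamma-1}e^{2L/(\gamma\nu)}.\tag{7.2}$$

**Proof.** Put $Z_i=x_i\xi_i$ and $Q=\kappa\tau_1^\gamma k^{1-\gamma/2}$. Then
$$\mu(u):=\sum_iP(|Z_i|>u)\le Qu^{-\gamma}.$$
Let $y=L/\nu$, and choose $B$ so that $QB^{-\gamma}=\nu e^{-1-y}$. The $Z_i$ are centered, so $|\sum_iEZ_i^B|\le\int_B^\infty\mu(u)\,du\le\nu B$. By part 2 of Proposition 2,
$$|W_j|\le|S_j|+3\nu B+U_j,$$
where $S_j=\sum_i(Z_i^B-EZ_i^B)$ and $U_j=\int_B^\infty\{M_Z(u)-q\}_+\,du$. Since $\nu\le2L$, Lemma 1 gives $E\|S\|_{(s)}^2\le Cs(L+\nu^2B^2)$.

For $u\ge B$ we have $\mu(u)\le\nu/e$. Thus, for each integer $l\ge0$,
$$P\{M_Z(u)\ge\nu+l\}\le\frac{\mu(u)^{\nu+l}}{(\nu+l)!}\le\Big\{\frac{e\mu(u)}\nu\Big\}^\nu e^{-l}\le e^{-L-l}(B/u)^\gamma.$$
Multiplying by $2l+1$ and summing gives $E\{M_Z(u)-q\}_+^2\le Ce^{-L}(B/u)^\gamma$. Minkowski's integral inequality and $\gamma>2$ then give $EU_j^2\le Ce^{-L}B^2$, so $\sum_jEU_j^2\le CsB^2$. Altogether, $E\|W\|_{(s)}^2\le Cs(L+\nu^2B^2)$. Substituting the value of $B$ yields (7.2). ∎

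**Proof of the upper bound.** By Theorem 1, it suffices to bound $E\|W\|_{(s)}^2$. Take $C_1=2AD\gamma/(\gamma-2)$, which exceeds $D$.

*Case 1: $k\ge DsL$.* Here $L<\nu\le2L$. The second term in (7.2) is at most $CLs^{2/\gamma}\le CsL$. With Proposition 1, this also proves the last assertion of the theorem.

*Case 2: $C_1s<k<DsL$.* Put $x=k/s$, so that $x/D<\nu\le2x/D$. By Young's inequality, the second term in (7.2) is at most
$$Cx\,s^{2/\gamma}e^{2DL/(\gamma x)}\le Cxs+Cx\,e^{2DL/\{(\gamma-2)x\}}.$$
Now $xs\le DsL$ and $L\le2A\log N$. The right side is therefore at most
$$CsL+CxN^{2C_1/(\gamma x)}=CsL+C\{x+C_1\varphi(k/C_1)\}\le C\psi(k/C_1).$$

*Case 3: $k\le C_1s$.* Put $k'=\min(k,s)$. It suffices to prove
$$E\|W\|_{(s)}^2\le CsL+C(s/k')^{1-2/\gamma}N^{2/\gamma}.\tag{7.3}$$
If $n\ge d$, this follows from (7.2), because $1\le\nu\le C$.

Let $n<d$. Put $t=(enk'/s)^{1/\gamma}$ and write $\xi=(\xi^t-E\xi^t)+\rho$, where $\xi^t$ is $\xi$ clipped at $t$. By (2.1) and the tail bound,
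$$E\|X^\top\rho\|_{(s)}^2\le\kappa E\|\rho\|^2\le Cnt^{2-\gamma}\le C(s/k')t^2.$$
For the clipped part, take $V_i=X_{ij}\xi_i^t$, $B=\tau_1\kappa^{1/\gamma}t/\sqrt{k'}$ and $y=\log(en/s)$. Then $|V_i|\le B$ and
$$\sum_iP(|V_i|>u)\le\kappa\tau_1^\gamma(k')^{1-\gamma/2}u^{-\gamma}=e^{-y}(B/u)^\gamma.$$
As $y\ge L/A$, Lemma 1 bounds the contribution of this part by $CsL+C(s/k')t^2$. Hence (7.3) holds with $X^\top\xi$ in place of $W$.

Finally, part 1 of Proposition 2 gives
$$E\|W-X^\top\xi\|_{(s)}^2\le(4sq^2/k)E\|\xi\|_\infty^2\le Cn^{2/\gamma}.$$
Here we used $q\le k/s\le C_1$ and $P(\|\xi\|_\infty>u)\le\min\{1,n(\tau_1/u)^\gamma\}$. This proves (7.3). ∎

### 7.3 Lower bounds

Throughout this subsection $\sigma=1$. Suppose that $V$ is symmetric and
$$E|V|^\gamma\le\min\{1,(\tau/2)^\gamma\}.\tag{7.4}$$
Let $\varepsilon$ be an independent random sign. Then $\xi_1=V+(1-EV^2)^{1/2}\varepsilon$ has its law in $\mathcal P$, since $|\xi_1|>u\ge2$ implies $|V|>u/2$. Revealing the signs to the estimator cannot increase the minimax risk. Hence a lower bound for noise distributed as $V$ is a lower bound for $R(X)$.

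**Proof of Proposition 1.** Take $V$ normal, with a constant variance $v^2$ small enough for (7.4). Theorem 1 of Candès and Davenport (2013) states that, for this noise and any design, the minimax squared error over $\Theta_s$ is at least an absolute constant times $v^2sd\log(d/s)/\|X\|_F^2$. Here $\|X\|_F^2\le\kappa d$ and $\log(d/s)\ge L/2$. ∎

For the remaining bounds, let $0<p\le1/2$, and let $\zeta_1,\dots,\zeta_n$ be independent with
$$P(\zeta_i=z)=\frac{1-p}{1+p}\,p^{|z|},\qquad z\in\mathbb Z.$$
Then $E|\zeta_i|^\gamma\le Cp$. So there is a constant $c_0\in(0,1]$ such that $V=t\zeta_i$ satisfies (7.4) when
$$t=c_0p^{-1/\gamma}.\tag{7.5}$$
The likelihood ratio of $\zeta_i+1$ with respect to $\zeta_i$ is at most $1/p$. The next lemma is the usual second moment bound for mixtures.

**Lemma 3.** *Let $I_1,\dots,I_g$ be disjoint sets of size $m$, with $g\ge2^m$, and take $p=g^{-1/m}$. If $b$ is uniform on $\{1,\dots,g\}$ and independent of $\zeta$, then any test of $\zeta$ against $\zeta+\mathbf 1_{I_b}$ has average error probability at least $1/4$.*

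**Proof.** The likelihood ratio is $\Lambda=g^{-1}\sum_b\Lambda_b$. Under the null, the $\Lambda_b$ are independent, have mean one, and lie in $[0,p^{-m}]=[0,g]$. Hence $\operatorname{Var}\Lambda\le1$, and the total variation distance is $E|\Lambda-1|/2\le1/2$. ∎

**Proof of Theorem 2.** We use Assouad's reduction to testing. Take $p=g^{-1/m}$, $t$ as in (7.5), and noise $t\zeta$. Form $\ell$ disjoint groups of $g$ indices from $\{1,\dots,G\}$. Independently for each group $r$, draw a fair $a_r\in\{0,1\}$ and a uniform index $b_r$ from the group. Set
$$\theta=t\sqrt m\sum_{r=1}^\ell a_rh_{b_r}\in\Theta_s,\qquad\text{so that}\qquad Y/t=\zeta+\sum_{r=1}^\ell a_r\mathbf 1_{I_{b_r}}.$$
The rows outside group $r$ are independent of $a_r$ and of the rows in that group. By Lemma 3, any guess of $a_r$ is wrong with probability at least $1/4$.

Let $\Pi_r$ be the projection onto the span of the $h_b$ in group $r$. Given an estimator $\tilde\theta$, guess $a_r=1$ when $\|\Pi_r\tilde\theta\|>t\sqrt m/2$. A wrong guess implies $\|\Pi_r(\tilde\theta-\theta)\|^2\ge t^2m/4$. The spans are orthogonal, so the Bayes risk is at least $\ell mt^2/16$. ∎

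**Proof of the lower bound in Theorem 3.** By Baraniuk et al. (2008), there is an $n'\times d'$ matrix with entries $\pm(n')^{-1/2}$ that satisfies (2.1) on $\Theta_r$ whenever $r\le d'$ and $n'\ge C(\kappa)r\log(ed'/r)$. Under (2.2),
$$sL/n\le A\log(eC_0)/C_0.$$
For large $C_0$, such a matrix therefore exists with $r=3s'$ for all $n'\in[n/2,n]$ and $d'\in[d/2,d]$. Call it a *sign matrix*. Its entries are at most $k^{-1/2}$ in absolute value. In particular $\mathcal X(k)$ is nonempty, and $R^*(k)\ge csL\ge c\log N$.

It remains to show that $R^*(k)\ge c\varphi(4k)$. We use the elementary bound
$$x\{N^{2/(\gamma x)}-1\}\le C\log N\qquad\text{for }x\ge c\log N.\tag{7.6}$$

Suppose first that $k>N/8$, so that $4k>s$. If $s\ge N^{2/\gamma}$, then $\varphi(4k)\le N^{2/\gamma}\le s$. Otherwise $4k/s\ge N^{1-2/\gamma}/2\ge c\log N$, and (7.6) applies. In both cases $\varphi(4k)\le CsL$, which suffices.

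Now let $k\le N/8$. Let $K$ be the power of two in $[k,2k)$. Let $n_0$ be the largest multiple of $K$ not exceeding $N/2$, so that $n_0\ge N/4$. Write $H_K$ for the Sylvester–Hadamard matrix of order $K$, and take
$$X=\operatorname{diag}\big(K^{-1/2}H_K,\dots,K^{-1/2}H_K,\ X'\big).\tag{7.7}$$
There are $n_0/K$ Hadamard blocks, and $X'$ is an $(n-n_0)\times(d-n_0)$ sign matrix. Then $X\in\mathcal X(k)$.

Let $w$ be the largest power of two not exceeding $\min(K,s)$, and let $m=K/w$. Write $e_b$ for the coordinate vectors. Since $H_K=H_w\otimes H_m$, the vectors $h_b=w^{-1/2}(H_w^\top e_b)\otimes e_1$, $b\le w$, are orthonormal and $w$-sparse, and
$$K^{-1/2}H_Kh_b=m^{-1/2}e_b\otimes\mathbf 1_m.$$
These are the Hadamard analogues of the combs in Donoho and Stark (1989). Collecting them over all blocks gives the structure required by Theorem 2, with $G=n_0/m$.

If $K\le s$, then $m=1$. Take $\ell=\lfloor s/K\rfloor\ge\max\{1,s/(4k)\}$, so that $g\ge N/(8\ell)\ge2$. Theorem 2 gives $R(X)\ge c\ell^{1-2/\gamma}N^{2/\gamma}\ge c\varphi(4k)$.

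If $K>s$, then $1<m<4k/s$, and so $\varphi(4k)\le m\{N^{2/(\gamma m)}-1\}$. When $N<8^m$, this is at most $C\log N$ by (7.6). When $N\ge8^m$, take $\ell=1$. Then $g\ge N/(4m)\ge N/4^m\ge2^m$, and Theorem 2 gives $R(X)\ge cmN^{2/(\gamma m)}$. ∎

### 7.4 The remaining results

**Proof of Proposition 4.** Let $k_1$ and $k_2$ be the two terms in the definition of $k^*$, and put $m_1=k_1/s$. Then $1<m_1\le L$, and so
$$\varphi(k_1)\le m_1(es)^{2/\gamma}\le esL.$$
Next, for every $k>0$,
$$\varphi(k)\le C(s/k)^{1-2/\gamma}N^{2/\gamma}+C\log N=CsL(k_2/k)^{1-2/\gamma}+C\log N.$$
This is immediate for $k/s\le2$, and it follows from (7.6) for $k/s\ge\log N$. In between, it follows from $\varphi(k)\le(k/s)N^{1/\gamma}$ and $\log^2N\le CN^{1/\gamma}$. Thus $\varphi(k^*)\le CsL$. Theorem 3 and the monotonicity of $\varphi$ give the first claim.

For the second claim, it suffices to show that $\varphi(4k)/(sL)\to\infty$. If $4k\le s$, this ratio equals $\{k_2/(4k)\}^{1-2/\gamma}$. If $4k>s$, put $x=k_1/(4k)$. Then $\varphi(4k)=(m_1/x)\{(es)^{2x/\gamma}-1\}$, while $sL\le2As\log N\le2Am_1(es)^2$. For $x\ge\gamma$, the ratio is therefore at least $(e^{2x/\gamma-2}-1)/(2Ax)$. Both expressions diverge as $k/k^*\to0$. ∎

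**Proof of Theorem 4.** For the lower bound, let $g=\lfloor d/s\rfloor\ge e^L/(2e)$. If $g\ge2^k$, apply Theorem 2 with $h_b=e_b$, $w=1$, $m=k$ and $\ell=s$. Otherwise $L\le3k$, the claimed rate has order $sL$, and Proposition 1 applies.

For the upper bound, write the observations as $Y_{ji}=\mu_j+\sigma\xi_{ji}$, $i\le k$, where $\mu=\theta/\sqrt k$. Our estimators are scale equivariant, so take $\sigma=1$. They have the form $\tilde\theta=\sqrt k\,[\tilde\mu]_s$. Let $J$ be the union of the supports of $\mu$ and $[\tilde\mu]_s$. Since $[\tilde\mu]_s$ is a best $s$-sparse approximation to $\tilde\mu_J$,
$$\|\tilde\theta-\theta\|^2\le4k\|(\tilde\mu-\mu)_J\|^2.\tag{7.8}$$

If $k>8L$, let $\tilde\mu_j=T_q((Y_{ji})_i)/(k-2q)$ with $q=\lfloor L\rfloor$. Then
$$\sqrt k\,|\tilde\mu_j-\mu_j|\le\tfrac43\big|T_q\big((\xi_{ji}/\sqrt k)_i\big)\big|.$$
Lemma 2 and (7.8) bound the risk by $CsL$, as required.

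If $k\le8L$, let $\bar Y_j$ be the group mean, $v_j^2=k^{-1}\sum_i(Y_{ji}-\bar Y_j)^2$, and $y=64L/k\ge8$. Set
$$\tilde\mu_j=\bar Y_j\,\mathbf 1\{\bar Y_j^2\ge yv_j^2\}.$$
We always have $|\tilde\mu_j-\mu_j|\le|\bar Y_j-\mu_j|+\sqrt y\,v_j$. Hence the coordinates with $\mu_j\ne0$ contribute at most $4ks(2/k+2y)\le CsL$ to the expectation of (7.8).

Suppose that $\mu_j=0$ and $|\tilde\mu_j|>u>0$. At most $4k/y$ observations in the group differ from $\bar Y_j$ by $|\bar Y_j|/2$ or more. So at least $r=\lceil k(1-4/y)\rceil\ge k/2$ of the $|\xi_{ji}|$ exceed $u/2$, and
$$P(|\tilde\mu_j|>u)\le2^k(2\tau_1/u)^{\gamma r}\le(4\tau_1/u)^{\gamma r}.$$
At the fixed threshold $\omega=4\tau_1e^{L/(\gamma r)}$, integration gives $E(\tilde\mu_j^2-\omega^2)_+\le2\omega^2e^{-L}/(\gamma-2)$. By part 3 of Proposition 2, the null coordinates contribute at most $Cks\omega^2$.

Finally, $L/r\le(L/k)(1+8/y)=L/k+1/8$. The risk is thus at most $CsL+Cske^{2L/(\gamma k)}$. This has the claimed order because $L/k\ge1/8$. ∎

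**Proof of Proposition 5.** Let $K\in[k,2k)$ and $w\in(s/2,s]$ be powers of two. Form a block diagonal design from $\min\{\lfloor n/(2K)\rfloor,\lfloor d/(2w)\rfloor\}$ copies of the first $w$ columns of $K^{-1/2}H_K$, followed by a sign matrix. Then $X\in\mathcal X(k)$, and the Hadamard blocks occupy $g\ge N/4$ rows.

For each of these rows, $x_i=X^\top e_i$ is $w$-sparse, $\|x_i\|^2=w/K\ge s/(4k)$, and $X^\top Xx_i=x_i$. Take $p=1/g$, $t$ as in (7.5), and the law in $\mathcal P$ built from $t\zeta$. When $\theta=tx_i$,
$$X^\top Y=X^\top(te_i+\xi).$$
By Lemma 3 with $m=1$, any test based on $X^\top Y$ of $\theta=0$ against $\theta=tx_i$, with $i$ uniform, has average error at least $1/4$. Apply this to the test that rejects when $\|\tilde\theta\|>t\sqrt{w/K}/2$. The Bayes risk of $\tilde\theta$ is then at least $t^2w/(16K)\ge c(s/k)N^{2/\gamma}$. ∎

**Proof of Proposition 6.** Use the design (7.7). Since $K\le s$, there are orthonormal $h_1,\dots,h_{n_0}\in\Theta_s$ with $Xh_b=e_b$. Take $t^2=8r$ and $p=(c_0/t)^\gamma\le1/2$, and use the law in $\mathcal P$ built from $t\zeta$.

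The events $F_b=\{\|\tilde\theta-th_b\|<t/2\}$ are disjoint. By Markov's inequality, $F_b$ has probability at least $1/2$ when $\theta=th_b$. The likelihood ratio of this model with respect to $\theta=0$ is at most $1/p$, so $F_b$ has probability at least $p/2$ when $\theta=0$. On $F_b$ we have $\|\tilde\theta\|>t/2$. Therefore
$$E_{\theta=0}\|\tilde\theta\|^2\ge n_0\,p\,t^2/8\ge cNr^{1-\gamma/2}.\qquad∎$$
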